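\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[The asymmetric affine P\'olya--Szeg\"o principle]
{A Short Proof of the Asymmetric Affine P\'olya--Szeg\"o Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymmetric affine P\'olya--Szeg\"o principle of Haberl, Schuster,
and Xiao is proved from first principles, for every $p\geq 1$ and for
Sobolev functions of arbitrary sign. The inequality is obtained by
averaging finite differences over a single convex body of directions.
Neither Brunn--Minkowski theory, nor the coarea formula, nor fractional
Sobolev norms are used, and the one rearrangement inequality required
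is proved in full.
\end{abstract}
\maketitle

\section{Introduction}

Passing from a function on $\R^n$ to its symmetric rearrangement cannot
increase the $L^p$ norm of the gradient. This is the principle of
P\'olya and Szeg\"o \cite{PS}, and many sharp Sobolev inequalities
reduce through it to problems in one variable. Following work of Zhang
\cite{Zh}, it was shown by Lutwak, Yang, and Zhang \cite{LYZ} and by
Cianchi, Lutwak, Yang, and Zhang \cite{CLYZ} that the gradient norm may
be replaced by a smaller, affinely invariant energy. Haberl, Schuster,
and Xiao \cite{HSX} went further, using an energy which sees only the
positive parts of the directional derivatives. The purpose of this
article is to give a short and self-contained proof of their theorem.

Let $n\geq 2$, write $V$ for Lebesgue measure, and put
$\kappa_s=\pi^{s/2}/\Gamma(1+\frac s2)$. For a measurable function
$f:\R^n\to\R$, let $\mu_f(t)=V(\{|f|>t\})$. When $\mu_f(t)$ is finite
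for all $t>0$, as it is for $f\in L^p(\R^n)$ with $p<\infty$, the
\emph{symmetric rearrangement} of $f$ is
\[
f^\star(x)=\sup\{t>0:\mu_f(t)>\kappa_n|x|^n\},\qquad \sup\emptyset=0 .
\]
For an arbitrary vector $z\in\R^n$, set $\D_zf=z\cdot\nabla f$ and
$\D_z^+f=(\D_zf)_+$, where $t_+=\max\{t,0\}$. The \emph{asymmetric
$L^p$ affine energy} of $f\in W^{1,p}(\R^n)$ is
\[
\E_p^+(f)=2^{1/p}c_{n,p}
\left(\int_{S^{n-1}}\|\D_u^+f\|_p^{-n}\,du\right)^{-1/n},
\]
where
$c_{n,p}=(n\kappa_n)^{1/n}(n\kappa_n\kappa_{p-1}/2\kappa_{n+p-2})^{1/p}$
and $\E_p^+(0)=0$. The value of $c_{n,p}$ plays no role in the proof.

\begin{theorem}[Haberl, Schuster, and Xiao]\label{main}
Let $1\leq p<\infty$. For every $f\in W^{1,p}(\R^n)$, the function
$f^\star$ belongs to $W^{1,p}(\R^n)$ and satisfies
\begin{equation}\label{aps}
\E_p^+(f^\star)\leq \E_p^+(f).
\end{equation}
\end{theorem}

Several proofs are known. The original one solves discrete $L^p$
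Minkowski problems on almost every level set and applies the asymmetric
$L^p$ Petty projection inequality of \cite{HS}. Nguyen \cite{Ng},
building on \cite{HJM}, uses instead the asymmetric $L^p$
Busemann--Petty centroid inequality together with the
P\'olya--Szeg\"o principle for convex symmetrization. Lin \cite{Lin}
obtains an Orlicz extension by a fine analysis of the Steiner
symmetrals of level sets of finite perimeter.

Closest to the present article is the work of Haddad and Ludwig
\cite{HL1,HL2}, for $p=1$ and $p>1$ respectively. For non-negative
functions, they apply Riesz's rearrangement inequality with the
singular kernel $\|z\|_K^{-n-ps}$, take for $K$ a fractional polar
projection body, and use the dual mixed volume inequality. The local
inequality then results from a limit theorem for these bodies as
$s\to1^-$. The idea of rearranging a kernel adapted to $f$ along with
$f$ is taken from them. Earlier, Schmuckenschl\"ager \cite{Sch} had
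derived Petty's projection inequality from Riesz's inequality. In the
Euclidean setting, the passage from Riesz's inequality with radial
kernels to gradient inequalities is a familiar device (see, e.g.,
\cite{AL,BCFM,LL}).

Our observation is that the fractional theory can be bypassed entirely
by using an indicator function as the kernel. Let $K^\star$ denote the
open ball about the origin with the same volume as $K$, and let
$\mathcal C$ be the class of convex functions $\Phi:\R\to[0,\infty)$
that vanish on $(-\infty,0]$.

\begin{theorem}\label{average}
Let $1\leq p\leq\infty$ and let $f\in W^{1,p}(\R^n)$ satisfy
$\mu_f(t)<\infty$ for all $t>0$. Then $f^\star$ is weakly
differentiable and, for every $\Phi\in\mathcal C$ and every bounded
Borel set $K\subset\R^n$,
\begin{equation}\label{avg}
\int_{K^\star}\int_{\R^n}\Phi(\D_zf^\star)\,dx\,dz
\leq\int_K\int_{\R^n}\Phi(\D_zf)\,dx\,dz .
\end{equation}
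\end{theorem}

For $\Phi(t)=t_+^p$ and $K=\{z:\|\D_z^+f\|_p\leq1\}$, inequality
\eqref{avg} \emph{is} inequality \eqref{aps}, written in polar
coordinates. (The average over this body also occurs in \cite{HJM,Ng},
where it produces a centroid body.) No auxiliary bodies have to be
constructed or estimated, and no mixed volume inequality is needed.
The argument applies directly to every $f\in W^{1,p}(\R^n)$, whatever
its sign, and $p=1$ is not a separate case. Unlike that of \cite{Ng},
it does not identify the cases of equality.

The only geometric input is Riesz's inequality for three sets. So that
nothing is hidden in a citation, it is proved in Section 3. Sections 4
and 5 contain the proofs of Theorems \ref{average} and \ref{main}, and
Section 6 treats the endpoint $p=\infty$.

\section{Background material}

We list here the facts from real analysis that will be used, apart from
the theorems of Fubini, Jensen, and Fatou and the usual convergence
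theorems. All sets and functions are taken to be Borel. We write $B_n$
for the open unit ball and $V_1$ for Lebesgue measure on $\R$.

Since $\mu_f$ is non-increasing and right continuous,
\begin{equation}\label{levels}
\{f^\star>t\}=\{|f|>t\}^\star,\qquad t>0 .
\end{equation}
In particular, $\mu_{f^\star}=\mu_f$ and $\|f^\star\|_p=\|f\|_p$.

Each $\Phi\in\mathcal C$ can be written as
\begin{equation}\label{mix}
\Phi(t)=\int_{[0,\infty)}(t-r)_+\,d\sigma(r)
\end{equation}
with the positive measure $\sigma=\Phi''$. We only need
$\Phi(t)=(t-\lambda)_+$, $\lambda\geq0$, where $\sigma$ is a point
mass, and $\Phi(t)=t_+^p$, $p>1$, where
$d\sigma(r)=p(p-1)r^{p-2}\,dr$.

For $z\in\R^n$ and $\varepsilon>0$, let
\[
\D_z^\varepsilon f(x)=\frac{f(x+\varepsilon z)-f(x)}{\varepsilon}.
\]
If $f$ is weakly differentiable, then
$\D_z^\varepsilon f(x)=\int_0^1\D_zf(x+s\varepsilon z)\,ds$ for almost
every $x$. Hence, by Jensen's inequality,
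\begin{equation}\label{jensen}
\int_{\R^n}\Phi(\D_z^\varepsilon f)\,dx\leq\int_{\R^n}\Phi(\D_zf)\,dx,
\qquad\Phi\in\mathcal C.
\end{equation}

Fix a smooth, compactly supported probability density $\eta$ and put
$\eta_k(x)=k^n\eta(kx)$. For locally integrable $g$, the smooth
functions $g*\eta_k$ tend to $g$ in $L^1_{\mathrm{loc}}$ and almost
everywhere, and $\int\Phi(g*\eta_k)\,dx\leq\int\Phi(g)\,dx$ by Jensen's
inequality. We also recall the Dunford--Pettis theorem: on a set of
finite measure, a bounded and uniformly integrable sequence in $L^1$
has a weakly convergent subsequence. It serves only to show that
$f^\star$ is weakly differentiable, a classical fact which is quoted
without proof in \cite{HSX}.

Finally, let $h:\R^n\to[0,\infty)$ be continuous, positively
homogeneous of degree one, and positive away from the origin. Then
$K=\{h\leq1\}$ is compact, and polar coordinates give, for
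$0<p<\infty$,
\begin{equation}\label{polar}
V(K)=\frac1n\int_{S^{n-1}}h(u)^{-n}\,du,\qquad
\int_Kh(z)^p\,dz=\frac{n}{n+p}\,V(K).
\end{equation}

\section{Steiner symmetrization and Riesz's inequality}

For $A,B,C\subset\R^n$, define
\[
T(A,B,C)=\int_CV(A\cap(B+z))\,dz .
\]
This quantity is monotone and additive in each argument. By Fubini's
theorem, $T(A,B,\R^n)=V(A)V(B)$, and $T(A,B,C)$ is at most the product
of any two of the three volumes.

The next theorem is due to Riesz \cite{Ri} for $n=1$ and to Sobolev
\cite{So} in general, and the ideas in its proof are classical as well.
The truncation in Step 1 goes back to Riesz (see \cite[Section 10]{Ch}),
and the choice of directions in Step 3 follows Brascamp, Lieb, and
Luttinger \cite{BLL}.

\begin{theorem}\label{riesz}
If $n\geq1$ and $A,B,C\subset\R^n$ are bounded, then
\[
T(A,B,C)\leq T(A^\star,B^\star,C^\star).
\]
\end{theorem}

\begin{proof}
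\emph{Step 1: the line.} Let $n=1$, let $a,b,c$ be the measures of
$A,B,C$, and let $0\leq\tau\leq\min\{a,b\}$. Choose $\alpha,\beta$ such
that $A'=A\cap(\alpha,\infty)$ and $B'=B\cap(\beta,\infty)$ have
measures $a-\tau$ and $b-\tau$. The part of $A\cap(B+z)$ in
$(-\infty,\max\{\alpha,\beta+z\}]$ is contained either in
$A\setminus A'$ or in $(B\setminus B')+z$, so its measure is at most
$\tau$. The remaining part is $A'\cap(B'+z)$. Therefore,
\begin{equation}\label{line}
T(A,B,C)\leq c\tau+T(A',B',\R)=c\tau+(a-\tau)(b-\tau).
\end{equation}
For the centered intervals, $V_1(A^\star\cap(B^\star+z))$ equals
\[
\varphi_{a,b}(z)=\min\left\{a,\,b,\,\left(\tfrac{a+b}2-|z|\right)_+\right\}.
\]
Take $\tau=\varphi_{a,b}(c/2)$. Then $\varphi_{a,b}\geq\tau$ on
$C^\star$ and $\varphi_{a,b}\leq\tau$ elsewhere, while
$(\varphi_{a,b}-\tau)_+=\varphi_{a-\tau,b-\tau}$ has integral
$(a-\tau)(b-\tau)$. For this $\tau$, the right side of \eqref{line} is
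thus equal to $T(A^\star,B^\star,C^\star)$.

\emph{Step 2: one symmetrization.} Let $n\geq2$ and $u\in S^{n-1}$. For
$y\in u^\perp$, put $A_y=\{s\in\R:y+su\in A\}$. The Steiner symmetral
of $A$ is the set
\[
S_uA=\{y+su:\,y\in u^\perp,\ 2|s|<V_1(A_y)\},
\]
which has the same volume as $A$. Since
\[
T(A,B,C)=\int_{u^\perp}\int_{u^\perp}T(A_y,B_{y-w},C_w)\,dy\,dw,
\]
Step 1 gives $T(A,B,C)\leq T(S_uA,S_uB,S_uC)$.

\emph{Step 3: iteration.} Choose $R$ with $A,B,C\subset RB_n$ and let
$M=\kappa_nR^n$. All symmetrals of the three sets stay in $RB_n$. Put
$P=A\setminus A^\star$, $Q=A^\star\setminus A$, and
$\delta(A)=V(P)=V(Q)$. The sections of $S_uA$ and of
$(S_uA)^\star=A^\star$ over $y$ are concentric intervals, whose lengths
differ by $V_1(P_y)-V_1(Q_y)$. Hence, for every $z\in\R u$,
\[
\delta(S_uA)=\int_{u^\perp}\big(V_1(P_y)-\min\{V_1(P_y),V_1(Q_y)\}\big)\,dy
\leq\delta(A)-V(P\cap(Q+z)).
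\]
In particular, no symmetrization increases $\delta$. Moreover, the
function $z\mapsto V(P\cap(Q+z))$ vanishes outside $2RB_n$ and has
integral $\delta(A)^2$. It is therefore at least $\delta(A)^2/(2^nM)$
at some point, and so there is a direction $u$ with
\[
\delta(S_uA)\leq\delta(A)-\delta(A)^2/(2^nM).
\]
Now symmetrize all three sets repeatedly, each time in a direction so
chosen for the set with the largest value of $\delta$. Let
$A_k,B_k,C_k$ be the sets after $k$ steps and let $d_k$ be the sum of
their three values of $\delta$. Then
$d_{k+1}\leq d_k-d_k^2/(9\cdot2^nM)$, so $d_k\to0$. By Step 2, and on
replacing the three sets by balls one at a time,
\[
T(A,B,C)\leq T(A_k,B_k,C_k)\leq T(A^\star,B^\star,C^\star)+Md_k .
\]
Letting $k\to\infty$ finishes the proof.
\end{proof}

The following variant will allow $f$ to change sign.

\begin{corollary}\label{pairs}
Let $K\subset\R^n$ be bounded, let $E_1,E_2,F_1,F_2\subset\R^n$ have
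finite volume, and let $E,F$ be the open balls about the origin of
volumes $V(E_1)+V(E_2)$ and $V(F_1)+V(F_2)$. Then
\[
T(E_1,F_1,K)+T(E_2,F_2,K)\leq T(E,F,K^\star).
\]
\end{corollary}

\begin{proof}
By monotone convergence, we may suppose that the four sets are bounded.
A common translation of $E_2$ and $F_2$ does not change $T(E_2,F_2,K)$,
so we may also suppose that $E_1\cup F_1$ and $E_2\cup F_2$ are
disjoint. The left side is then at most $T(E_1\cup E_2,F_1\cup F_2,K)$,
and Theorem \ref{riesz} applies.
\end{proof}

\section{Level sets and finite differences}

We next prove Theorem \ref{average} with finite differences in place of
derivatives. In this form it requires no regularity of $f$.

\begin{lemma}\label{differences}
Let $f:\R^n\to\R$ satisfy $\mu_f(t)<\infty$ for all $t>0$. If
$\Phi\in\mathcal C$, $\varepsilon>0$, and $K\subset\R^n$ is bounded,
then
\begin{equation}\label{fd}
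\int_{K^\star}\int_{\R^n}\Phi(\D_z^\varepsilon f^\star)\,dx\,dz
\leq\int_K\int_{\R^n}\Phi(\D_z^\varepsilon f)\,dx\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $K$ by $\varepsilon K$ and $\Phi$ by
$\Phi(\cdot/\varepsilon)$, we may take $\varepsilon=1$. By \eqref{mix},
it is enough to consider $\Phi(t)=(t-r)_+$ with $r\geq0$. For real
numbers $a$ and $b$,
\[
(a-b-r)_+\geq V_1(\{t>0:b\leq t<a-r\})+V_1(\{t>0:-a\leq t<-b-r\}),
\]
with equality when $a,b\geq0$. Indeed, the two terms on the right are
the lengths of the parts of $\{s:b<s<a-r\}$ lying to the right of $0$
and, by the substitution $s=-t-r$, to the left of $-r$.

For $t>0$, let
\[
P_t=\{x:f(x)>t\},\qquad N_t=\{x:f(-x)<-t\},
\]
so that $V(P_t)+V(N_t)=\mu_f(t)$. Put $a=f(x+z)$ and $b=f(x)$. The
condition $b\leq t<a-r$ says that $x+z\in P_{t+r}\setminus(P_t+z)$, and
the condition $-a\leq t<-b-r$ says that
$-x\in N_{t+r}\setminus(N_t+z)$. Integration over $x\in\R^n$ and
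$z\in K$ therefore gives
\begin{multline}\label{layer}
\int_K\int_{\R^n}(f(x+z)-f(x)-r)_+\,dx\,dz\\
\geq\int_0^\infty\Big(V(K)\mu_f(t+r)-T(P_{t+r},P_t,K)-T(N_{t+r},N_t,K)\Big)\,dt,
\end{multline}
with equality when $f\geq0$. By Corollary \ref{pairs} and
\eqref{levels}, the last integrand is at least
\[
V(K^\star)\mu_{f^\star}(t+r)-T(\{f^\star>t+r\},\{f^\star>t\},K^\star).
\]
By the equality case of \eqref{layer}, applied to $f^\star$ and
$K^\star$, the integral of this expression over $t>0$ is the left side
of \eqref{fd}.
\end{proof}

\section{Proof of the main result}

It remains to let $\varepsilon$ tend to zero and to choose $K$.

\begin{proof}[Proof of Theorem \ref{average}]
Let $g_k=f^\star*\eta_k$. Since
$\D_z^\varepsilon g_k=(\D_z^\varepsilon f^\star)*\eta_k$, Jensen's
inequality, Lemma \ref{differences}, and \eqref{jensen} show that
$\int_{K^\star}\int_{\R^n}\Phi(\D_z^\varepsilon g_k)\,dx\,dz$ is at
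most the right side of \eqref{avg}. As $g_k$ is smooth, Fatou's lemma
for $\varepsilon\to0$ yields
\begin{equation}\label{smooth}
\int_{K^\star}\int_{\R^n}\Phi(\D_zg_k)\,dx\,dz
\leq\int_K\int_{\R^n}\Phi(\D_zf)\,dx\,dz .
\end{equation}
Once $f^\star$ is known to be weakly differentiable, we have
$\nabla g_k=(\nabla f^\star)*\eta_k\to\nabla f^\star$ almost
everywhere, and \eqref{avg} follows from \eqref{smooth} by Fatou's
lemma.

To prove weak differentiability, take $K=B_n$ and
$\Phi(t)=(t-\lambda)_+$ in \eqref{smooth}. For each $\xi\in\R^n$, the
inequality $z\cdot\xi\geq|\xi|/2$ holds on a cap of $B_n$ whose volume
$\gamma>0$ depends only on $n$. Thus, for all $k$,
\[
\gamma\int_{\R^n}\big(\tfrac12|\nabla g_k|-\lambda\big)_+\,dx
\leq\kappa_n\int_{\R^n}\big(|\nabla f|-\lambda\big)_+\,dx .
\]
The right side tends to $0$ as $\lambda\to\infty$, because
$|\nabla f|\in L^p(\R^n)$. On every ball, the sequence $\nabla g_k$ is
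therefore bounded in $L^1$ and uniformly integrable, so it has a
subsequence converging weakly in $L^1$. Since $g_k\to f^\star$ in
$L^1_{\mathrm{loc}}$, the limit is the weak gradient of $f^\star$ on
that ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $f\neq0$. The function $h(z)=\|\D_z^+f\|_p$ is
Lipschitz and positively homogeneous of degree one. It is also positive
for $z\neq0$. Otherwise, \eqref{jensen} would give $f(x+z)\leq f(x)$
almost everywhere. For $t>0$, each of the sets $\{f>t\}$ and $\{f<-t\}$
would then contain, or be contained in, its translate by $z$, up to a
null set. Having finite volume, these sets would be periodic and hence
null, contrary to $f\neq0$.

Let $K=\{h\leq1\}$ and write $K^\star=\varrho B_n$, where $\varrho>0$.
Since $f^\star$ is radial, $\|\D_z^+f^\star\|_p=a|z|$ for some
$a\in[0,\infty]$. By Theorem \ref{average} with $\Phi(t)=t_+^p$, and by
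\eqref{polar},
\[
\frac{n}{n+p}\,(a\varrho)^p\,V(K)=\int_{\varrho B_n}a^p|z|^p\,dz
\leq\int_Kh(z)^p\,dz=\frac n{n+p}\,V(K).
\]
Hence $a\leq1/\varrho$. In particular, $a$ is finite, so that
$f^\star\in W^{1,p}(\R^n)$, and
\begin{equation}\label{last}
\int_{S^{n-1}}\|\D_u^+f^\star\|_p^{-n}\,du\geq n\kappa_n\varrho^n
=nV(K)=\int_{S^{n-1}}\|\D_u^+f\|_p^{-n}\,du .
\end{equation}
This is inequality \eqref{aps}.
\end{proof}

\section{Applications}

The constant $c_{n,p}$ is such that
$\E_p^+(f^\star)=\|\nabla f^\star\|_p$. Theorem \ref{main} therefore
allows $\|\nabla f\|_p$ to be replaced by $\E_p^+(f)$ in Euclidean
inequalities whose other terms depend only on $\mu_f$. The resulting
affine Sobolev, logarithmic Sobolev, Nash, and Gagliardo--Nirenberg
inequalities can be found in \cite[Section 6]{HSX}.

We add only that a different choice of $\Phi$ covers the energy
\[
\E_\infty^+(f)=\left(\int_{S^{n-1}}\|\D_u^+f\|_\infty^{-n}\,du\right)^{-1/n},
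\]
which was also considered in \cite{HSX}. Inequalities of this type have
been obtained by L\^e \cite{Le} as limits of the fractional ones.

\begin{corollary}
If $f\in W^{1,\infty}(\R^n)$ and $\mu_f(t)<\infty$ for all $t>0$, then
$f^\star\in W^{1,\infty}(\R^n)$ and
$\E_\infty^+(f^\star)\leq\E_\infty^+(f)$.
\end{corollary}

\begin{proof}
For $f\neq0$, define $h$, $K$, $\varrho$, and $a$ as in the proof of
Theorem \ref{main}, now with $p=\infty$. The function $h$ is positive
away from the origin by the same argument. For $\Phi(t)=(t-1)_+$, the
right side of \eqref{avg} vanishes. Thus $a|z|\leq1$ for almost every
$z\in\varrho B_n$. It follows that $a\leq1/\varrho$, and \eqref{last}
holds as before.
\end{proof}

\end{document}
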